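\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\CP{\C P}
\def\cp{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\SO{\operatorname{SO}}
\def\Or{\operatorname{O}}
\def\Spec{\operatorname{Spec}}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Displaceability of Oakley--Usher Lagrangians]{Displaceability of Oakley--Usher Lagrangians in quadrics and two-adic spectral invariants}
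\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Oakley--Usher Lagrangian $\cp_{k,m}(r)\subset Q^{k+m+1}$, where $k\leq m$, is non-displaceable if and only if $r\leq 2\pi\frac{k+1}{k+2}$. In particular, its monotone member is displaceable in every quadric of dimension at least four, which completes the answer to a question of Oakley--Usher. In $Q^3$, the monotone torus recently shown to be non-displaceable by Brendel--Piccirilli is the endpoint of an interval of non-displaceable tori. Displacement is obtained from a sequence of probes and a deformation of a quadric hypersurface. Rigidity is obtained from spectral invariants in which multiplication by $2$ lowers the action.
\end{abstract}

\maketitle

\section{Introduction}

Oakley and Usher~\cite{OU} constructed a family of Lagrangians in complex quadrics, indexed by two integers and a size, and asked which of its monotone members are displaceable. Brendel and Piccirilli~\cite[Theorem~B]{BP2} answered this for the monotone torus in $Q^3$. Here we decide the question for the whole family, in all dimensions and for all sizes.

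\subsection{Setup}
Fix integers $0\leq k\leq m$ with $m\geq1$, and put $n=k+m+1$. Let $Q^n=\{z_0^2+\dots+z_{n+1}^2=0\}\subset\CP^{n+1}$ carry the Fubini--Study form for which lines have area $2\pi$. Split
\[
\R^{n+2}=\R e_0\oplus V\oplus W,\qquad \dim V=k+1,\quad \dim W=m+1 .
\]
Every point of $Q^n$ is of the form $[x+iy]$ with $x,y\in\R^{n+2}$ orthonormal, so $Q^n$ is the space of oriented planes. For a subspace $E\subset\R^{n+2}$, we denote orthogonal projection to $E$ by a subscript and set
\[
\mu_E([x+iy])=x_E\wedge y_E\in\Lambda^2E,\qquad \lambda_E=|\mu_E|\in[0,1].
\]
Up to normalization, $\mu_E$ is the moment map of $\SO(E)$. We abbreviate $R=\lambda_{V\oplus W}$. The set $\Sigma=\{R=0\}$ is a Lagrangian sphere, and $D=\{R=1\}=\{z_0=0\}$ is a copy of $Q^{n-1}$. Under the identification $(q,p)\mapsto[\sqrt{1-|p|^2}:p+iq]$ of the open unit disk bundle $D^*S^n$ with $Q^n\setminus D$, we have $R=|p|$.

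With the size convention of~\cite{BP1,BP2}, the \emph{Oakley--Usher Lagrangian}, or OU-Lagrangian, is
\[
\cp_{k,m}(r)=\{\lambda_V=\lambda_W=0,\ 2\pi R=r\},\qquad 0<r<2\pi .
\]
It is diffeomorphic to $(S^1\times S^k\times S^m)/\Z_2$, and it is monotone for $r_*=2\pi\frac{n-1}{n}$, see \cite[Proposition~3.16]{BP1}.

\subsection{Main results}
Our first result shows that displaceability is governed by a single threshold, which does not depend on $m$.

\begin{TheoremA}\label{thm:A}
Let $0\leq k\leq m$, $m\geq 1$ and $0<r<2\pi$. The Lagrangian $\cp_{k,m}(r)\subset Q^{k+m+1}$ is non-displaceable if and only if
\[
r\leq 2\pi\,\frac{k+1}{k+2}.
\]
\end{TheoremA}

The two implications have independent proofs. Above the threshold we construct a displacing isotopy. Below it, and for $n\geq3$, we show that $\cp_{k,m}(r)$ is superheavy for a partial quasi-state which depends on $r$. This quasi-state comes from Floer homology over $\Z$, filtered by a combination of the action and the $2$-adic valuation of the coefficients.

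Our second result records two consequences. Recall from \cite[Section~2]{BP2} the Gelfand--Cetlin fibration $Q^3\to\Delta_{Q^3}$. Its fibres over interior points $x$ are Lagrangian tori $T(x)$, and $T(\frac r2,\frac r2,r)=\cp_{1,1}(r)$.

\begin{TheoremA}\label{thm:B}
\begin{enumerate}
\item The monotone OU-Lagrangian $\cp_{k,m}(r_*)$ is non-displaceable if and only if $(k,m)\in\{(0,1),(1,1)\}$.
\item A torus $T(x)\subset Q^3$ is non-displaceable if and only if $x=(\frac r2,\frac r2,r)$ with $0<r\leq\frac{4\pi}3$.
\end{enumerate}
\end{TheoremA}

\subsection{Comparison to previous work}
The following cases of Theorem~\ref{thm:A} were known.
\begin{enumerate}
\item The tori $\cp_{0,1}(r)\subset Q^2$ with $r\leq\pi$ are non-displaceable by Fukaya--Oh--Ohta--Ono \cite[Theorem~1.1]{FOOO}; see \cite[Section~2]{OU} for the identification of the two models. We quote this case and do not reprove it.
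\item Oakley--Usher \cite[Theorem~1.4]{OU} displaced $\cp_{0,m}(r_*)$ for $m\geq2$, and \cite{BP1} recovers this by symplectic reduction. For $k=0$, our displacement is essentially this argument.
\item The torus $\cp_{1,1}(\frac{4\pi}3)$ is non-displaceable by \cite[Theorem~B]{BP2}. We obtain a second proof.
\end{enumerate}
Lou--Zhang~\cite{LZ} settled the last monotone cases in projective spaces and among the Chekanov counterparts of~\cite{BP1}. They list $\cp_{k,m}(r_*)$ with $k\geq1$ and $k+m\geq3$ as the remaining open cases. Theorem~\ref{thm:B} displaces all of them. Thus the role of $\cp_{1,1}(r_*)$ as a generator of the Fukaya category in \cite{BP2} has no analogue for OU-Lagrangians when $n\geq4$. We are not aware of an earlier non-displaceability result for a non-monotone OU-Lagrangian with $n\geq3$. The knottedness results of \cite{BP2} are not considered here.

The displacement uses McDuff's probes~\cite{McD} and the non-abelian reduction of~\cite{OU,BP1}. Our deformation of a hypersurface is modelled on the tropical localization of Mikhalkin and Abouzaid~\cite{Mik,Abo}. On the rigid side, we follow the theory of partial quasi-states and stems of Entov--Polterovich~\cite{EP06,EP09}, and we use a local form of Seidel's action of Hamiltonian loops~\cite{Sei}. Spectral invariants over $\Z$ were studied by Kawamoto--Shelukhin~\cite{KS}, and divisibility of disk counts by $2$ was exploited for non-monotone tori by Tonkonog--Vianna~\cite{TV}. For the relation between divisors and rigid subsets with the usual filtration, see \cite{BSV,Kaw}. We have not seen the weighted filtration of Section~\ref{ssec:spectral} elsewhere.

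\subsection{Outline and conventions}
Section~\ref{sec:displace} displaces the OU-Lagrangians above the threshold. Section~\ref{sec:rigid} introduces the two-adic spectral invariants, proves non-displaceability, and deduces Theorems~\ref{thm:A} and~\ref{thm:B}.

From now on we divide the symplectic form by $2\pi$, so that lines have area one, and write
\[
\rho=\frac r{2\pi},\qquad a=1-\rho,\qquad \cp=\cp_{k,m}(r).
\]
The threshold becomes $a=\frac1{k+2}$. Where $\lambda_E>0$, this function is smooth and its flow rotates the plane of $\mu_E$ with period one (Thimm's trick, see \cite{GS}). In particular, $R$ generates a circle action on $Q^n\setminus\Sigma$, which fixes $D$ and rotates its normal bundle once. The smooth functions $\lambda_E^2$ and $\lambda_{E'}^2$ Poisson commute if $E\subset E'$ or $E\perp E'$, because $\lambda_{E'}$ is then $\SO(E)$-invariant. Displaceability in an open manifold refers to compactly supported Hamiltonians.

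\section{Displacing OU-Lagrangians in the quadric}\label{sec:displace}

In this section we put $N=k+1$ and prove the following.

\begin{theorem}\label{thm:displace}
If $a<\frac1{k+2}$, then $\cp\subset Q^n$ is displaceable.
\end{theorem}

\subsection{Reduction to projective space}
Let $(z,x_1,\dots,x_N)$ be the coordinates on $\C^{N+1}=(\R e_0\oplus V)\otimes\C$. We scale the standard symplectic form so that the disk $\{|z|^2\leq a\}$ has area $a$. Then $\CP^N$ is the reduction of the unit sphere. Consider in $\CP^N$ the quadric and the Lagrangian
\[
\cC=\{z^2+x_1^2+\dots+x_N^2=0\},\qquad
L_a=\{[z:x]\mid |z|^2=a,\ x\in\R^N,\ |x|^2=1-a\}.
\]
They are disjoint if $a<\frac12$.

\begin{lemma}\label{lem:reduce}
Let $a<\frac12$. If $L_a$ is displaceable in $\CP^N\setminus\cC$, then $\cp$ is displaceable in $Q^n$.
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset Q^n$ be the set of points with $\lambda_W=0$ whose $W$-coordinates do not all vanish. It contains $\cp$. Its points can be written, uniquely up to an overall sign, as $[q+ip+isy]$. Here $(q,p)\in D^*S^N$ with $S^N\subset\R e_0\oplus V$, the vector $y\in W$ has length one, and $s=\sqrt{1-|p|^2}$. The map
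\[
\Pi\colon\mathcal Z\to\CP^N\setminus\cC,\qquad [q+ip+isy]\mapsto[(1+s)q+ip]
\]
is a fibre bundle whose fibres are the $\Or(W)$-orbits. For both unit representatives
\[
Z=\frac{q+ip+isy}{\sqrt2},\qquad Z=\frac{(1+s)q+ip}{\sqrt{2+2s}},
\]
one finds $\operatorname{Im}\sum\overline Z_j\,dZ_j=q\cdot dp$. Hence $\Pi$ pulls the symplectic form back to $\omega|_{\mathcal Z}$. Since $\mathcal Z$ has codimension $m$, it is coisotropic with reduction $\Pi$. Compactly supported Hamiltonian isotopies of $\CP^N\setminus\cC$ therefore lift to $Q^n$: pull back the Hamiltonian and extend it. As $\cp=\Pi^{-1}(\Pi(\cp))$, it remains to isotope $\Pi(\cp)$ to $L_a$.

Fix unit vectors $x\in V$ and $y\in W$. The oriented planes in the span of $e_0,x,y$ form a round sphere of area $2$, which we parametrize by the unit normal $\mathbf n$. On it, $R=|\mathbf n\cdot e_0|$. The cap $\{\mathbf n\cdot e_0\geq\rho\}$ has area $a$, and $\cp$ is the $\Or(V)\times\Or(W)$-orbit of its boundary. The map $\Pi$ embeds the cap into the affine line $\{[\xi:x]\mid\xi\in\C\}$. The image is a disk of area $a$ which contains $0$, avoids $\pm i$, and is invariant under $\xi\mapsto-\xi$. If $\gamma$ denotes its boundary, then
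\[
\Pi(\cp)=\{[\xi:x]\mid \xi\in\gamma,\ x\in S^k\}.
\]
The Lagrangian $L_a$ arises in the same way from the round disk $\{|\xi|^2\leq\frac a{1-a}\}$, which has the same properties.

In $(\C\setminus\{0,\pm i\})/\pm$, the two boundary curves enclose only the puncture $0$ and bound the same area. So they are Hamiltonian isotopic. This isotopy lifts to $\CP^N\setminus\cC$ as before, now by reduction with respect to $\Or(V)$.
\end{proof}

\subsection{A sequence of probes}
Theorem~\ref{thm:displace} follows from Lemma~\ref{lem:reduce} and the next statement.

\begin{proposition}\label{prop:probes}
If $a<\frac1{N+1}$, then $L_a$ is displaceable in $\CP^N\setminus\cC$.
\end{proposition}

\begin{proof}
\textbf{Step 0: Outline.} We group the coordinates $x_j$ in pairs and use one probe for each pair, which tries to move the circle $\{|z|^2=a\}$ off itself. A probe succeeds at those points where its pair is large enough, and the bound on $a$ guarantees that some pair is. We then move $\cC$ out of the way of the resulting isotopy.

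\step{Step 1: The isotopy.} Let $l=\lfloor N/2\rfloor$ and $l'=\lceil N/2\rceil$, and use the unitary coordinates
\[
u_j=\frac{x_{2j-1}+ix_{2j}}{\sqrt2},\qquad v_j=\frac{x_{2j-1}-ix_{2j}}{\sqrt2},\qquad 1\leq j\leq l.
\]
If $N$ is odd, put $w=u_{l+1}=x_N$. If $N$ is even, put $w=0$. Define
\[
\sigma_j=\sum_{i\leq j}\bigl(|u_i|^2-|v_i|^2\bigr)\ \ (0\leq j\leq l),\qquad
I_j=|v_j|^2\ \ (1\leq j\leq l),
\]
and $I_{l+1}=|z|^2+|w|^2+\sigma_l-a$.

By hypothesis, there is $\eps>0$ with $a+5\eps\leq(1-a)/N$. Choose a Hamiltonian $K_t$ on $\C$, compactly supported in $\{|\xi|^2<2a+\eps\}$, whose time-one map displaces the circle $\{|\xi|^2=a\}$. Choose a smooth function $\chi$ equal to $0$ on $[0,2a+2\eps]$ and to $1$ on $[2a+3\eps,\infty)$. Choose a smooth function $\beta$ supported in $(-\eps,\eps)$ with $\beta(0)=1$. For $1\leq j\leq l'$, set
\[
H_j=\beta(\sigma_{j-1})\;\chi(|z|^2+|u_j|^2)\;K_t\!\left(\frac{z\overline u_j}{|u_j|}\right).
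\]
This function is smooth, since $|u_j|^2\geq\eps$ on its support. It is invariant under the diagonal circle action, so its flow descends to $\CP^N$. We run the time-one flows of $H_1,\dots,H_{l'}$ in this order, and call the $j$-th one \emph{stage $j$}.

Stage $j$ changes $(z,u_j)$ while preserving $|z|^2+|u_j|^2$. For $i<j$, it rotates $u_i$ and $v_i$ by opposite angles. It fixes all other coordinates. Consequently, all the $I_j$ are conserved, the quantities $u_jv_j$ and $|u_j|$ change only during stage $j$, and $w$ changes only during stage $l+1$.

\step{Step 2: Trajectories starting on $L_a$.} Start at a unit vector with $|z|^2=a$, $v_j=\overline u_j$ and $w\in\R$. There $I_{l+1}=w^2$ and $2(I_1+\dots+I_l)+I_{l+1}=1-a$. Thus
\begin{equation}\label{eq:Imax}
I_{\max}:=\max_jI_j\geq\frac{1-a}N\geq a+5\eps .
\end{equation}
Call an index $j$ \emph{large} if $I_j\geq a+4\eps$. Large indices exist and are at most $l'$.

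Let $j$ be large. At the beginning of stage $j$ we have $|u_j|^2=I_j$ and $|z|^2+\sigma_{j-1}=a$. If $|\sigma_{j-1}|\geq\eps$, the point does not move. Otherwise $S:=|z|^2+|u_j|^2>2a+3\eps$, and so $\chi=1$ near the trajectory. The functions $\xi=z\overline u_j/|u_j|$, $S$ and $\frac1{2\pi}\arg u_j$ are Darboux coordinates on $\C\times\C^*$, and near the trajectory $H_j$ does not depend on $S$. Hence $\arg u_j$ is constant, while $\xi$ follows the flow of $\beta(\sigma_{j-1})K_t$. Either $\xi$ is stationary or $|\xi|^2<2a+\eps$ throughout. In both cases $|u_j|^2\geq2\eps$. We conclude that, at all times and for every large $j$,
\begin{equation}\label{eq:positive}
2u_jv_j\in[2\eps,\infty)\ \text{ if } j\leq l,\qquad w^2\in[2\eps,\infty)\ \text{ if } j=l+1 .
\end{equation}

Suppose that the trajectory ends on $L_a$. At the end, $|z|^2=a$ and $|u_j|=|v_j|$ for all $j\leq l$. Since $|u_j|$ does not change after stage $j$, we have $\sigma_j=0$ after stage $j$. So $|z|^2=a$ before and after every stage. In a stage with large index, $\xi$ then follows the flow of $K_t$ and returns to the circle $\{|\xi|^2=a\}$. This contradicts the choice of $K_t$. Hence the isotopy displaces $L_a$ in $\CP^N$.

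\step{Step 3: Deforming the quadric.} For $s\geq0$ and $0<\kappa\leq1$, put
\[
F_{s,\kappa}=\sum_{j=1}^{l+1}e^{sI_j}g_j,\qquad g_j=2u_jv_j\ \ (j\leq l),\qquad g_{l+1}=w^2+\kappa z^2 .
\]
This function has weight two for the diagonal circle action. Its zeros on the unit sphere define a subset $\cC_{s,\kappa}\subset\CP^N$, and $\cC_{0,1}=\cC$.

We claim that $\cC_{s,\kappa}$ is a symplectic submanifold. Write $Z_\alpha$ for the coordinates $z,u_j,v_j,w$, and $I_j=\sum_\alpha c_{j\alpha}|Z_\alpha|^2+\mathrm{const}$. By inspection,
\[
\sum_\alpha c_{j\alpha}Z_\alpha\,\partial_\alpha g_i=\delta_{ij}\,d_j\,g_j,\qquad d_1=\dots=d_l=1,\quad d_{l+1}=2 .
\]
With $A_\alpha=s\sum_jc_{j\alpha}e^{sI_j}g_j$, we have
\[
\partial_\alpha F_{s,\kappa}=\sum_je^{sI_j}\partial_\alpha g_j+A_\alpha\overline Z_\alpha,\qquad
\overline\partial_\alpha F_{s,\kappa}=A_\alpha Z_\alpha .
\]
The $g_j$ involve disjoint sets of variables, and therefore
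\[
|\partial F_{s,\kappa}|^2-|\overline\partial F_{s,\kappa}|^2=\sum_je^{2sI_j}\bigl(|\partial g_j|^2+2s\,d_j|g_j|^2\bigr)>0
\]
away from the origin. By Donaldson's criterion~\cite{Don}, this inequality implies that the zero set is a regular symplectic submanifold of $\C^{N+1}\setminus\{0\}$. The diagonal circle acts freely on it, so it is transverse to the unit sphere and its reduction $\cC_{s,\kappa}$ is symplectic. This proves the claim.

At the starting points of Step~2, we have $g_j=2I_j$ for $j\leq l$ and $w^2=I_{l+1}$. So \eqref{eq:Imax} gives
\[
\operatorname{Re}F_{s,\kappa}\geq e^{sI_{\max}}(I_{\max}-\kappa a)>0,
\]
and every $\cC_{s,\kappa}$ misses $L_a$. Along the trajectories, we use \eqref{eq:positive} for the large indices, and the bound $\sum2|u_jv_j|+|w|^2\leq1$ for the others. This gives
\[
\operatorname{Re}F_{s,\eps}\geq(2\eps-\eps)e^{sI_{\max}}-e^{s(a+4\eps)}\geq e^{s(a+4\eps)}\bigl(\eps e^{s\eps}-1\bigr).
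\]
Fix $s$ so large that this is positive. Then $\cC_{s,\eps}$ misses the entire trace of $L_a$.

\step{Step 4: Conclusion.} A smooth path of closed symplectic submanifolds is induced by a Hamiltonian isotopy supported in any given neighbourhood of their union, cf.~\cite{Aur}. Indeed, represent the velocity by a vector field which is symplectically orthogonal to the submanifold. It is the Hamiltonian vector field, along the submanifold, of a function which vanishes there, and this function can be cut off.

We obtain a Hamiltonian diffeomorphism $\psi$ which is the identity near $L_a$ and maps $\cC$ to $\cC_{s,\eps}$. Conjugating the isotopy of Step~1 by $\psi$ gives an isotopy which displaces $L_a$ and whose trace misses $\cC$. Cutting off its Hamiltonian near $\cC$ finishes the proof.
\end{proof}

\section{Rigidity properties of OU-Lagrangians in $Q^n$}\label{sec:rigid}

Until the end of Section~\ref{ssec:stem}, we assume that $n\geq3$ and $0<\rho<1-\frac1n$. We define $\nu>0$ by
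\begin{equation}\label{eq:nu}
na=1+2\nu .
\end{equation}
This number will serve as the valuation of the integer $2$.

\begin{remark}
The following computation motivates \eqref{eq:nu}, but is not used in the proofs. By \cite[Section~3]{BP2}, the potential of $\cp_{1,1}(r)$ is
\[
T^{\rho/2}z_1(1+z_2)(1+z_3)+T^{1-\rho}z_1^{-2}z_2^{-1}z_3^{-1}.
\]
Its critical points satisfy $z_2=z_3=1$ and $2z_1^3=T^{1-3\rho/2}$. For $\rho<\frac23$, they are not unitary over the complex Novikov field. They become unitary if $2$ has valuation $1-\frac32\rho=\nu$.
\end{remark}

\subsection{Two-adic spectral invariants}\label{ssec:spectral}
We use Hamiltonian Floer homology of the monotone manifold $Q^n$ with integer coefficients, see \cite[Chapter~12]{MS} and \cite{KS}. For nondegenerate $H$, the complex $CF_*(H)$ is freely generated by capped one-periodic orbits, and it has finite rank in each degree. The differential lowers the action $\cA=\int H-\int\omega$. For a small Morse function, the degree of a critical point is its Morse index. The PSS isomorphism identifies the homology with the torsion-free ring
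\[
QH_*=H_*(Q^n;\Z)\otimes\Z[T^{\pm1}],
\]
where $T$ has degree $-2n$ and lowers the action by one. By Beauville~\cite{Bea}, the class $h=[D]$ satisfies
\begin{equation}\label{eq:QH}
h^{n+1}=4T\,h .
\end{equation}

\begin{definition}
For $b\in\R$, let $\cF^b\subset CF_*(H)$ be the subcomplex spanned by the elements $2^i\gamma$, where $\gamma$ is a generator, $i\geq0$, and $\cA(\gamma)-i\nu<b$. For a nonzero homogeneous class $\alpha\in QH_*$, put
\[
c(\alpha,H)=\inf\{b\mid \alpha\text{ is represented by a cycle in }\cF^b\}.
\]
\end{definition}

Equivalently, $c(\alpha,H)$ is the infimum of those $b$ for which $\alpha$ vanishes in the homology of $CF_*(H)/\cF^b$.

\begin{lemma}\label{lem:spectral}
The numbers $c(\alpha,H)$ are finite, extend continuously to all continuous $H$, and have the following properties.
\begin{enumerate}
\item $c(\alpha,H)\leq c(\alpha,K)+\int_0^1\max(H_t-K_t)\,dt$.
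\item $c(\alpha\beta,H\#K)\leq c(\alpha,H)+c(\beta,K)$ if $\alpha\beta\neq0$ and $H,K$ are smooth.
\item $c(4T\alpha,H)\leq c(\alpha,H)-na$, with equality for $H=0$.
\item For smooth $H$, we have $c(\alpha,H)\in\Spec(H)+\nu\Z$, where $\Spec(H)$ is the action spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuation maps and pair-of-pants products have integer coefficients, so they preserve divisibility by powers of $2$. The usual action estimates \cite{Sch,Oh} thus hold for $\cF^b$, which gives (1) and (2).

Multiplication by $4T$ maps $\cF^b$ to $\cF^{b-1-2\nu}$, so \eqref{eq:nu} gives the inequality in (3). The quadric has a Morse function with only even indices. For its small multiples the differential vanishes, so $c$ is finite and equality holds in (3). By (1), finiteness follows for all $H$, and equality for $H=0$.

For nondegenerate $H$, we have $c(\alpha,H)=\cA(\gamma)-i\nu$ with $\deg\gamma=\deg\alpha$. Since $Q^n$ is monotone, such actions stay bounded along a $C^\infty$-convergent sequence of Hamiltonians. Hence so does $i$, and (4) follows by passing to a limit.
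\end{proof}

For $F\in C^0(Q^n)$, define
\[
\widehat c(F)=\inf_{j\geq1}\bigl(c(h^j,F)+ja\bigr),\qquad \zeta(F)=\lim_{i\to\infty}\frac{\widehat c(iF)}i .
\]
By \eqref{eq:QH} and (3), the sequence $c(h^j,0)+ja$ is periodic. So $\widehat c$ is finite by (1). We say that two continuous functions \emph{commute} if they are uniform limits of Poisson commuting pairs of smooth functions. By (2), $\widehat c$ is subadditive on commuting functions. In particular, the limit exists and $\zeta\leq\widehat c$.

\begin{lemma}\label{lem:zeta}
The functional $\zeta$ is monotone, and $\zeta(F+s)=\zeta(F)+s$ and $\zeta(s)=s$ for constants $s$. Moreover:
\begin{enumerate}
\item $\zeta(F+G)\leq\zeta(F)+\zeta(G)$ if $F$ and $G$ commute;
\item $\zeta(F)\leq0$ if the support of $F$ is displaceable.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (2) needs an argument, which is the one from \cite{EP06}. We may assume that $F$ is smooth. Let the time-one map of $K$ displace its support. Then $\Spec(sF\#K)=\Spec(K)$ for all $s\in\R$. The continuous function $s\mapsto c(h,sF\#K)$ takes values in the null set $\Spec(K)+\nu\Z$, so it is constant. If $\overline K$ generates the inverse flow, then $c(h,sF)\leq c(h,K)+c([Q^n],\overline K)$ for all $s$. Hence $\zeta(F)\leq0$.
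\end{proof}

\subsection{A superheavy hypersurface}
The main step is to show that $\zeta$ is concentrated on $\{R=\rho\}$.

\begin{theorem}\label{thm:level}
We have $\zeta(|R-\rho|)\leq0$.
\end{theorem}

We first fix two auxiliary Hamiltonians. The \emph{slope} of a function of $R$ is its derivative with respect to $R$. Away from $\Sigma\cup D$, its one-periodic orbits fill the levels of integer slope.

Let $0<t_0<t_2<1$. Choose a smooth function $\ell=\ell(R)$ which is constant on $[0,t_0]$, has slope in $(0,1)$ on $(t_0,t_2)$, and equals $R-1$ on $[t_2,1]$. Then
\begin{equation}\label{eq:ell}
\max(R,t_0)-1\leq\ell\leq\max(R,t_2)-1 .
\end{equation}
Choose $t_1\in(t_0,t_2)$ with $\ell'(t_1)=\frac12$, and put $U=\{R>t_1\}$. Let $\ell_0=\ell_0(R)$ be a smooth function with slope in $(-1,0]$, constant near $\Sigma$, such that
\[
\ell_0=\ell-(R-1)\quad\text{near }\overline U .
\]
Then $0\leq\ell_0<1$, and $\ell_0=0$ on $\{R\geq t_2\}$.

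\begin{lemma}\label{lem:y}
There are arbitrarily $C^\infty$-small, autonomous, nondegenerate perturbations $G$ of $-\ell$ and $G_0$ of $-\ell_0$ with the following properties. On $U$, they are invariant under the circle action and $G_0=G+R-1$. They have a common critical point $y\in D$ such that
\begin{enumerate}
\item $y$ is a cycle in $CF_*(G)$ representing $\pm h$;
\item $y$ is the only cycle in $CF_*(G_0)$ representing one of the classes $\pm[Q^n]$, up to sign.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\delta>0$, start with $G=-(1-\delta)\ell-\delta^2R^2$, whose slope lies in $(-1,0)$ for $R>0$. Extend $G_0=G+R-1$ from $U$ so that its slope lies in $(0,1)$ for $R>0$ and it has a Morse--Bott minimum along $\Sigma$. In both cases the one-periodic orbits are the points of $\Sigma\cup D$, and they are Morse--Bott nondegenerate. Add a much smaller perturbation, given by a Morse function on $\Sigma$ with two critical points and an invariant extension of a Morse function on $D$ with a single local maximum $y$. The one-periodic orbits are now the critical points, graded by the Morse index.

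For $G$, the critical points on $D$ have indices in $[0,2n-2]$, and those on $\Sigma$ have indices $n$ and $2n$. Since $n\geq3$, it follows that $CF_{2n-2}(G)=\Z y$. As $QH_{2n-2}=\Z h$, this proves (1).

For $G_0$, the indices on $D$ lie in $[2,2n]$, and those on $\Sigma$ are $0$ and $n$. So $CF_{2n}(G_0)$ is generated by $y$ and $T^{-1}x$, where $x$ is the minimum. Since $QH_{2n}$ also has rank two, all chains of this degree are cycles and no nonzero one is a boundary. The class $[Q^n]$ has a representative of action at most $\max G_0$, whereas $\cA(T^{-1}x)=\min G_0+1>\max G_0$. Hence the primitive class $[Q^n]$ is represented by $\pm y$.
\end{proof}

The action of $y$ tends to zero with the perturbation, so
\begin{equation}\label{eq:upper}
c(h,-\ell)\leq0 .
\end{equation}
By Lemma~\ref{lem:spectral}, this gives $c(h^{j+1},H)\leq c(h^j,H+\ell)$ for functions $H$ of $R$. The next proposition reverses this inequality above a fixed level.

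\begin{proposition}\label{prop:reverse}
There is a constant $C$, depending only on $n$ and $\ell$, with the following property. Let $f$ be a smooth convex function on $[0,1]$ which vanishes on $[0,t_2]$, and let $H=f(R)+\frac12\ell$. Then
\[
c(h^j,H+\ell)\leq\max\{C,\ c(h^{j+1},H)\},\qquad 1\leq j\leq n .
\]
\end{proposition}

Assuming this for the moment, we prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:level}]
By \eqref{eq:ell}, we have $1-R\leq-\ell+t_2$. So \eqref{eq:upper} gives $c(h,1-R)\leq t_2$. Since $t_2$ can be arbitrarily small, $\zeta(1-R)\leq\widehat c(1-R)\leq a$. In other words,
\begin{equation}\label{eq:left}
\zeta(\rho-R)\leq0 .
\end{equation}

Now take $t_0=\rho$, and let $F=(R-t_2)_+$. Then $F\leq\ell+a$ by \eqref{eq:ell}. For integers $i\geq0$, put $b_{j,i}=c(h^j,iF+\frac12\ell)$. The function $iF$ is a uniform limit of functions $f(R)$ as in Proposition~\ref{prop:reverse}. Therefore
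\[
b_{j,i+1}\leq\max\{C,b_{j+1,i}\}+a,\qquad1\leq j\leq n .
\]
By \eqref{eq:QH} and Lemma~\ref{lem:spectral}(3), we also have $b_{n+1,i}\leq b_{1,i}-na$. Combining these inequalities yields
\[
b_{1,i+n}\leq\max\{C+na,\ b_{1,i}\}.
\]
So $c(h,iF)$ is bounded from above, and $\zeta(F)\leq0$. Letting $t_2\to\rho$, we get $\zeta((R-\rho)_+)\leq0$. Since $|R-\rho|=2(R-\rho)_++(\rho-R)$, the theorem follows from \eqref{eq:left} and Lemma~\ref{lem:zeta}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reverse}]
\textbf{Step 0: Outline.} The product with $y\in CF_*(G)$ is a chain map $\Phi$ which induces multiplication by $\pm h$. On $U$, the circle action transforms it into the product with the unit $y\in CF_*(G_0)$. Curves of small energy do not leave $U$, so $\Phi$ is an isomorphism mod $2$ in small action windows above $C$. This is enough to control $\cF^b$.

\step{Step 1: Action windows.} Only generators of degree in $[-5,2n+5]$ will play a role, and we call them \emph{relevant}. Consider the Hamiltonians $H+\ell$ and $H+s\ell_0$ for $s\in[0,1]$. On $\{R\leq t_2\}$ they do not depend on $f$, and they have no one-periodic orbits on $\{R=t_2\}$. Since $Q^n$ is monotone, a bound on the degree of their orbits in this compact region gives a bound on the action. So we can choose $C$, independently of $f$, larger than the action of every relevant generator in $\{R\leq t_2\}$ for all small perturbations of these Hamiltonians.

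On $\{R\geq t_2\}$, we have $H+s\ell_0=H$ and $H+\ell=H+R-1$. An orbit of $H$ of integer slope $e$ has action $H+e(1-R)$ modulo $\Z$, and the corresponding orbit of $H+R-1$ has the same action. By convexity of $f$, each slope occurs on an interval, on which this expression is constant. Including the orbits in $D$, we obtain a set $\mathcal S\subset\R$ of action values which is finite modulo $\Z$.

Fix $b>\max\{C,c(h^{j+1},H)\}$ such that $b+\nu\Z$ misses $\mathcal S$. It suffices to show that $c(h^j,H+\ell)\leq b$. Relevant generators have bounded action, so only finitely many values in $\mathcal S\cap(b,\infty)$ matter. Surround them by disjoint intervals of length $\eta$ which miss $b+\nu\Z$, and call these \emph{windows}. We will first choose $\eta$ small, and then perturb all Floer data by an amount $\delta\ll\eta$. Every relevant generator of action at least $b$ then lies in $U$, and its action is close to the centre of a window. We omit the perturbations from the notation.

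\step{Step 2: Two products.} Let $S$ be a pair of pants with two input ends and one output end, and let $t$ be the angular coordinate on each end. Let $\tau$ be a closed one-form which equals $dt$ on the first input and on the output, and vanishes on the second input. Let $\theta\colon S\to\R/\Z$ be equal to $t$ on the first input, to $-t$ on the second input, and to $0$ on the output. Fix a compatible almost complex structure which is invariant under the circle action on $U$, and consider the equation
\begin{equation}\label{eq:pants}
\bigl(du-X_H\otimes\tau-X_\ell\otimes d\theta\bigr)^{0,1}=0 .
\end{equation}
Its curvature vanishes, because the forms are closed and $H,\ell$ commute. After a generic perturbation, its solutions define the product $CF(H+\ell)\otimes CF(G)\to CF(H)$. Their energy is the sum of the input actions minus the output action, up to $O(\delta)$. Inserting $y$ gives a chain map
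\[
\Phi\colon CF_*(H+\ell)\to CF_{*-2}(H),
\]
which induces multiplication by $\pm h$. Replacing $\ell,G$ by $\ell_0,G_0$ gives a chain map
\[
\Phi_0\colon CF_*(H+\ell_0)\to CF_*(H).
\]
After subtracting a constant of size $O(\delta)$ from the perturbation of $H$, neither map increases the action.

\step{Step 3: Curves of small energy.} We claim that there is $\hbar>0$ with the following property. For small $\delta$, every pair of pants for $\Phi$ or $\Phi_0$, and every Floer cylinder for $H$, $H+\ell$ or $H+\ell_0$, which has its output in $U$ and energy less than $\hbar$ is contained in $U$. This is a crossing energy argument as in \cite{Ush}.

On the level $\{R=t_1\}$, the Hamiltonians $H$, $H+\ell$, $H+\ell_0$, $-\ell$, $-\ell_0$ have slopes
\[
\tfrac14,\quad\tfrac34,\quad-\tfrac14,\quad-\tfrac12,\quad\tfrac12 .
\]
So none of them has a one-periodic orbit on this level. If the claim fails, there are solutions $u_i$, with energies and perturbations tending to zero, and points $z_i$ with $R(u_i(z_i))=t_1$. There is too little energy for bubbling. If the $z_i$ escape along an end, we recentre the domain at $z_i$. A subsequence then converges on compact sets to a solution of an unperturbed equation, on $S$ or on a cylinder, which has zero energy and meets $\{R=t_1\}$.

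The differential of this solution takes values in the span of the Hamiltonian vector fields, so $R$ is constant along it. Its restriction to a circle in an end is a one-periodic orbit of one of the five Hamiltonians on $\{R=t_1\}$. This contradiction proves the claim. From now on, $\eta<\hbar/2$.

\step{Step 4: Comparing the products.} Let $g_s$ be the flow of $R-1$. On $U$, the substitution
\[
u(z)\longmapsto g_{-\theta(z)}\bigl(u(z)\bigr)
\]
transforms \eqref{eq:pants} into the same equation with $\ell_0$ in place of $\ell$. It transforms $G$ into $G_0$ and fixes $y$. Choose the perturbations defining $CF(H+\ell_0)$ and $\Phi_0$ to be, over $U$, the transforms of those defining $CF(H+\ell)$ and $\Phi$, and extend them generically. The substitution is then a bijection between the solutions contained in $U$, and it preserves energy and regularity.

The set $U$ retracts onto $D$, which is simply connected and contains a line. So all cappings of loops in $U$ can be represented in $U$. As in \cite{Sei}, the substitution acts on capped loops, normalized by fixing the constant loops in $D$ with their constant cappings. It preserves the action, since $R-1$ vanishes on $D$. On the first input it lowers the degree by two.

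Together with Step~3, this shows the following for coefficients in $\F_2$ and in the relevant degrees. The subquotients of $CF_*(H+\ell)$ and $CF_{*-2}(H+\ell_0)$ given by a window are isomorphic, and the isomorphism identifies $\Phi$ with $\Phi_0$.

By Lemma~\ref{lem:y}(2), the cycle $y\in CF_{2n}(G_0)$ is the PSS image of the unit, up to sign. Gluing the PSS cap into the second input shows that, in each window, $\Phi_0$ induces the continuation map for the inequality $H+\ell_0\geq H$. Along the monotone homotopy $H+s\ell_0$, relevant orbits either stay fixed or have action less than $C$. None of them crosses an endpoint of a window, so this continuation map is an isomorphism in the degrees $[-4,2n+4]$.

Put $d=2n-2j=\deg h^j$. We conclude that, in every window, $\Phi$ is an isomorphism on $\F_2$-homology in the source degrees $d$ and $d+1$.

\step{Step 5: The two-adic filtration.} Let $Z$ be the mapping cone of $\Phi$, graded by
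\[
Z_*=CF_*(H+\ell)\oplus CF_{*-1}(H).
\]
It inherits the subcomplexes $Z^{<b'}$, spanned by the generators of action less than $b'$, and the subcomplexes $\cF^b$. By Step~4, the $\F_2$-homology of each window of $Z$ vanishes in degree $d$. The windows contain all relevant generators of action at least $b$, and they miss $b+\nu\Z$. Hence
\[
H_d\bigl((Z/Z^{<b+i\nu})\otimes\F_2\bigr)=0\qquad\text{for all } i\geq0 .
\]

Filter $Z/\cF^b$ by the images of $2^iZ$. A generator $\gamma$ contributes to the $i$-th graded piece exactly if $\cA(\gamma)\geq b+i\nu$. So this piece is the complex $(Z/Z^{<b+i\nu})\otimes\F_2$. The filtration is finite in each degree because $\nu>0$. It follows that $H_d(Z/\cF^b)=0$, and therefore
\[
\Phi_*\colon H_d\bigl(CF(H+\ell)/\cF^b\bigr)\longrightarrow H_{d-2}\bigl(CF(H)/\cF^b\bigr)
\]
is injective. By the choice of $b$, the class $h^{j+1}$ vanishes on the right. Hence $h^j$ vanishes on the left. Letting $\delta\to0$, we obtain $c(h^j,H+\ell)\leq b$.
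\end{proof}

\subsection{From the hypersurface to the OU-Lagrangian}\label{ssec:stem}
Let $E\subset V\oplus W$ be a subspace of codimension $N\geq1$. Choose a flag
\[
E=E_0\subset E_1\subset\dots\subset E_N=V\oplus W
\]
with one-dimensional steps, and put $\Lambda=(\lambda_{E_0},\dots,\lambda_{E_N})$. The components of $\Lambda$ commute and are nondecreasing, and the last one is $R$.

\begin{lemma}\label{lem:fibres}
Every fibre of $\Lambda$ on which $0<\lambda_E<1$ and $1-R\neq\frac{1-\lambda_E}{N+1}$ is displaceable.
\end{lemma}

\begin{proof}
Fix $\lambda\in(0,1)$ and orthonormal vectors $e,e'\in E$, spanning a plane $P$. The symplectic quotient $Y=\{\lambda_E=\lambda\}/\Or(E)$ equals $\mu_E^{-1}(\lambda\,e\wedge e')/\SO(P)$. The planes in this level set lie in $P\oplus E^\perp$, which has dimension $N+3$. So $Y$ is the reduction of a quadric $Q^{N+1}$ by the circle $\SO(P)$. This circle acts freely on the level set, since these planes project isomorphically to $P$ and are different from $P$. Thus $Y$ is a closed connected symplectic manifold of dimension $2N$.

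The functions $\lambda_{E_1},\dots,\lambda_{E_N}$ are positive, and hence smooth, on the level set. They descend to $Y$ and generate a Hamiltonian $T^N$-action. On the plane spanned by $e$ and $\lambda e'+v$, where $v\in E^\perp$ and $|v|^2=1-\lambda^2$, we have $\lambda_{E_i}^2=\lambda^2+|v_{E_i}|^2$. So the moment image is the full simplex
\[
\lambda\leq\lambda_{E_1}\leq\dots\leq\lambda_{E_N}\leq1 .
\]
In particular, the action has finite kernel. By Delzant's classification~\cite{Del}, $Y$ is a scaled $\CP^N$ with its standard toric fibration. Every fibre other than the one over the barycentre is displaced by a permutation of the homogeneous coordinates. At the barycentre, $1-R=\frac{1-\lambda}{N+1}$. Finally, a Hamiltonian on $Y$ extends to an $\Or(E)$-invariant Hamiltonian on $Q^n$, whose flow covers the given one.
\end{proof}

\begin{proposition}\label{prop:zero}
If $a\geq\frac1{N+1}$, then $\zeta(\lambda_E)\leq0$.
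\end{proposition}

\begin{proof}
Let $\eps>0$. On the compact set $X=\{\lambda_E\geq\eps,\ R=\rho\}$, we have $\lambda_E\leq\rho<1$ and $1-R=a>\frac{1-\lambda_E}{N+1}$. By Lemma~\ref{lem:fibres}, $X$ is a union of displaceable fibres of $\Lambda$. So there are finitely many continuous functions $F_i=f_i\circ\Lambda\geq0$ with displaceable supports such that $\sum F_i\geq1$ near $X$. For a large integer $A$, we then have
\[
\lambda_E\leq\eps+\sum_iF_i+A\,|R-\rho| .
\]
All these functions are continuous functions of $\Lambda$, so they commute. Lemma~\ref{lem:zeta} and Theorem~\ref{thm:level} give $\zeta(\lambda_E)\leq\eps$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $n\geq3$ and $a>\frac1{k+2}$. Then $\cp$ is superheavy, that is, $\zeta(G)\leq\max_\cp G$ for all $G\in C^0(Q^n)$. In particular, $\cp$ is non-displaceable.
\end{theorem}

\begin{proof}
Since $k+2\leq n$, we have $a>\frac1n$, so $\zeta$ is defined. The subspaces $W$ and $V$ have codimensions $k+1$ and $m+1\geq k+1$ in $V\oplus W$. Hence Proposition~\ref{prop:zero} applies to both. The functions $R,\lambda_V,\lambda_W$ commute, and therefore
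\[
F=|R-\rho|+\lambda_V+\lambda_W
\]
satisfies $\zeta(F)\leq0$. Its zero set is $\cp$. For every $G$ and $\eps>0$, there is an integer $A\geq1$ with $G\leq\max_\cp G+\eps+AF$. This proves the first claim.

Suppose that $\cp$ is displaceable. Then so is the support of $G=(1-AF)_+$ for a large integer $A$. Since $1\leq G+AF$, Lemma~\ref{lem:zeta} gives $1\leq\zeta(G)+A\zeta(F)\leq0$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $r>2\pi\frac{k+1}{k+2}$, then $\cp_{k,m}(r)$ is displaceable by Theorem~\ref{thm:displace}. If $r<2\pi\frac{k+1}{k+2}$, it is non-displaceable by Theorem~\ref{thm:rigid} for $n\geq3$, and by \cite[Theorem~1.1]{FOOO} for $n=2$. A diffeomorphism which displaces $\cp_{k,m}(r)$ also displaces $\cp_{k,m}(r')$ for $r'$ close to $r$. So the Lagrangian at the threshold is non-displaceable, too.
\end{proof}

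\begin{proof}[Proof of Theorem~\ref{thm:B}]
The inequality $\frac{k+m}{k+m+1}\leq\frac{k+1}{k+2}$ holds exactly when $m=1$, which proves (1).

For (2), we have $\dim V=\dim W=2$. The tori $T(x)$ are the level sets of the map $(R,\mu_V,\mu_W)\colon Q^3\to\R^3$, see \cite[Section~2]{BP2}. The matrix $\operatorname{diag}(1,1,-1,1,-1)\in\SO(5)$ acts by a Hamiltonian diffeomorphism which reverses the signs of $\mu_V$ and $\mu_W$. It displaces every $T(x)$ on which $(\mu_V,\mu_W)\neq0$. The remaining tori are the $\cp_{1,1}(r)$, and Theorem~\ref{thm:A} applies to them.
\end{proof}

\end{document}
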